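\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\wt}{\widetilde}
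\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Bounded derivations and the Calegari--Emerton conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hansen and Johansson which establishes the Calegari--Emerton conjectures for groups of pre-abelian type. The proof uses no perfectoid spaces, no Sen theory and no comparison theorem from $p$-adic Hodge theory. Its main $p$-adic ingredient is a statement about a single abelian variety over a valued field, which we prove by a compactness argument.
\end{abstract}

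\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on completed cohomology}
Emerton's completed cohomology \cite{Em} plays the role of a space of $p$-adic automorphic forms in the Langlands program. Two basic questions about it are in which degrees it lives, and how large it is in each degree.

Fix a prime $p$ and a connected reductive group $G/\Q$ with center $Z$. Write $A_G$ for the maximal $\Q$-split torus in $Z$, choose a maximal compact subgroup $K_\infty\sub G(\R)$, and put
\[
X=G(\R)/A_G(\R)K_\infty,\qquad X_K=G(\Q)^+\backslash (X\times G(\A_f))/K
\]
for $K\sub G(\A_f)$ compact open. Here $G(\Q)^+$ consists of the rational points in the identity component $G(\R)^+$.

\begin{defi}
The completed cohomology and homology of tame level $K^p\sub G(\A_f^p)$ are
\[
\tH^i=\varprojlim_n\varinjlim_{K_p}H^i(X_{K^pK_p},\Z/p^n),\qquad
\tH_i=\varprojlim_{K_p}H_i(X_{K^pK_p},\Zp),
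\]
where $K_p$ runs over the compact open subgroups of $G(\Qp)$. Using compactly supported cohomology and Borel--Moore homology instead gives $\tH^i_c$ and $\tH_i^{BM}$.
\end{defi}

The two homology theories are finitely generated over $\Lambda=\Zp\llbracket K_p\rrbracket$. The \emph{codimension} of a finitely generated $\Lambda$-module $M$ is $\inf\{a\mid \Ext^a_\Lambda(M,\Lambda)\neq0\}$. It does not change when $K_p$ is shrunk.

\subsection{Main results}
Put $l_0=\rank G(\R)-\rank A_G(\R)K_\infty$ and $q_0=(\dim X-l_0)/2$. We take the conjecture of \cite{CE2} in the form given in \cite[Conjecture 1.3]{HJ}.

\begin{conj}[Calegari--Emerton]\label{ce}
The following hold for every tame level.
\begin{enumerate}
\item $\tH^i$ and $\tH^i_c$ vanish for $i>q_0$.
\item $\tH_i$ and $\tH_i^{BM}$ vanish for $i>q_0$, and have no $p$-torsion for $i=q_0$.
\item $\tH_i$ and $\tH_i^{BM}$ have codimension at least $q_0+l_0-i$ for $i<q_0$.
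\item $\tH_{q_0}$ and $\tH_{q_0}^{BM}$ have codimension $l_0$.
\end{enumerate}
\end{conj}

The earlier results closest to this paper are the following.
\begin{itemize}
\item Calegari and Emerton \cite{CE1} obtained (4) for semisimple groups with $l_0=0$ from limit multiplicity formulas.
\item Scholze \cite{Sch2} proved the vanishing of $\tH_c^i$ in the Hodge type case, by constructing perfectoid Shimura varieties and applying the primitive comparison theorem. Shen \cite{Sh} extended this to compact Shimura varieties of abelian type.
\item Hansen and Johansson \cite{HJ} proved Theorem \ref{main} below. They extend Scholze's perfectoidness theorem, using the perfectoidization of \cite{BhS} and quotients of perfectoid spaces by finite groups, and then study the Borel--Serre boundary.
\item For arbitrary Shimura varieties, vanishing above the middle degree was proved after inverting $p$ by Rodr\'iguez Camargo \cite{RC}, and integrally for $\tH^i$ by He \cite{He}. These proofs rest on the logarithmic Riemann--Hilbert correspondence and geometric Sen theory. The integral result also uses local uniformization and Faltings' main comparison theorem.
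\end{itemize}

A connected Shimura datum is \emph{of pre-abelian type} if its adjoint datum is isomorphic to $(G_1^{ad},X_1^+)$ for some Shimura datum $(G_1,X_1)$ of Hodge type. The Leopoldt conjecture for $Z$ is recalled in \S\ref{arith}; it is vacuous when $G$ is semisimple. Our purpose is to give a simpler proof of the following result, \cite[Theorem 1.4]{HJ}.

\begin{theo}[Hansen--Johansson]\label{main}
Suppose that $G^{der}$ admits a connected Shimura datum of pre-abelian type and that the Leopoldt conjecture holds for $Z$. Then $G$ satisfies Conjecture \ref{ce}.

Furthermore, let $j\leq q_0$ be the explicit integer \eqref{defj}. The natural maps $\tH^i_c\to\tH^i$ and $\tH_i\to\tH_i^{BM}$ are bijective for $i>j$. For $i=j$, the first is surjective and the second is injective.
\end{theo}

\begin{rema}
Our $j$ is the bound of \cite[Theorem 4.4]{HJ}. The introduction of \cite{HJ} calls both maps surjective in degree $j$, but for homology this must be read as the dual assertion above. Indeed, for $\SL_2$ the cokernel of $\tH_1\to\tH_1^{BM}$ is the module of measures of total mass zero on the cusps at infinite level, which is nonzero.
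\end{rema}

As in \cite{HJ}, there is a $p$-adic step and a topological step.

\subsection{Step One: valued fields}
Let $\cA_g$ be the moduli scheme of principally polarized abelian varieties of dimension $g$ with symplectic level $3$ structure. The first step proves the following.

\begin{theo}\label{vanishing}
Let $S$ be a connected quasi-projective complex variety with a quasi-finite morphism to $\cA_g$. Let $A\to S$ be the resulting abelian scheme, and let $S_n\to S$ be the covering which parametrizes bases of $A[p^n]$. Then
\[
\varinjlim_n H^i_c(S_n,\Fp)=0\qquad\text{for } i>\dim S.
\]
\end{theo}

We view $S$ over $\Cp$ and work at one point of its Berkovich space at a time. Let $L$ be the completion of the field obtained by adjoining $A[p^\infty]$ to the residue field. A nonzero bounded $\Cp$-derivation of $L$ would produce a nonsplit vector extension of $A_L$ with bounded $p$-power torsion, and we show directly that there is no such extension. General valuation theory then implies that $L$ is a perfectoid field, so its mod $p$ Galois cohomology vanishes above degree $1$. The Berkovich space has topological dimension at most $\dim S$, and we get vanishing for $i>\dim S+1$. Applying this to $S\times S$ removes the extra $1$.

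No compactification or integral model appears in this argument, and the only perfectoid objects are fields. On the other hand, it does not recover the perfectoidness of the compactified tower \cite[Theorem 1.5]{HJ}, and it does not reach the Shimura varieties beyond pre-abelian type which \cite{He} treats.

The idea of deriving vanishing from the dimension of a topological space is Scholze's, and statements like Theorem \ref{vanishing} can also be obtained from Reinecke's perfectoid Artin vanishing \cite{Re}. That pointwise perfectoidness suffices, and that it can be tested on differentials using \cite{GR}, are ideas of He \cite{He}. We also use Temkin's K\"ahler seminorm \cite{Te}, Buium's prolongation of an abelian variety \cite{Bu}, and Berkovich's method of bounding cohomological dimension \cite[\S4.2]{Ber}. What seems to be new is the direct proof that $L$ has no bounded derivations, and the use of the tensor power trick in place of the primitive comparison theorem. For the toric Frobenius tower over projective space, elementary proofs of a similar vanishing theorem, by different methods, are due to Esnault \cite{Es} and Bhatt \cite{Bh}.

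\subsection{Step Two: group homology}
By Poincar\'e duality, Theorem \ref{vanishing} says that certain arithmetic groups have no homology in low degrees, with coefficients in the locally constant functions on a compact $p$-adic group. By the Hochschild--Serre spectral sequence, such vanishing passes from a normal subgroup to the whole group. This one observation takes us from Hodge type to pre-abelian type, and from the Hermitian part of a parabolic subgroup, together with the unipotent radical, to the whole parabolic.

The coefficient module and the role of the Leopoldt conjecture come from Hill \cite{Hi}. Grouping the parabolic subgroups by their Hermitian parts, and the resulting dimension count, are ideas of \cite{HJ}. We carry them out on the chain complex of the Tits building, which avoids fibrations of boundary strata and treats semisimple and reductive groups together. The deduction of (2) and (3) from vanishing follows \cite[Corollary 4.2.3]{Sch2}. For (4) we use an Euler characteristic.

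Section \ref{prelim} contains two lemmas on group homology. Section \ref{top} reduces Theorem \ref{main} to an inequality for each rational boundary component, and Section \ref{shimura} deduces these inequalities from Theorem \ref{vanishing}. Section \ref{padic} proves Theorem \ref{vanishing}; from the earlier sections it uses only \eqref{section}.

\section{Preliminaries}\label{prelim}

\subsection{Homology of induced modules}
For a profinite set $K$, let $I(K)$ be the space of locally constant functions $K\to\Fp$. If $K$ is a group, it acts on $I(K)$ by left translation. For a closed subgroup $K'$, the map $K\to K'\backslash K$ has a continuous section \cite[I, \S1.2]{Se}. Hence, as a $K'$-module,
\begin{equation}\label{section}
I(K)\cong I(K')\otimes I(K'\backslash K)\ \text{ is a nonzero direct sum of copies of } I(K').
\end{equation}

\begin{defi}
Given a homomorphism from a group $\G$ to a profinite group $K$, put
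\[
\mu(\G,K)=\inf\{\,i\mid H_i(\G_1,I(K))\neq0\text{ for some }\G_1\sub\G\text{ of finite index}\,\}.
\]
\end{defi}

\begin{lemm}\label{formal}
\begin{enumerate}
\item If $\G'\sub\G$ is normal, then $\mu(\G,K)\geq\mu(\G',K)$.
\item If $\G'\sub\G$ has finite index, then $\mu(\G,K)=\mu(\G',K)$.
\item If $\G\to K$ factors through a continuous homomorphism $K'\to K$ of profinite groups, then $\mu(\G,K')\geq\mu(\G,K)$. Equality holds if $K'\to K$ is injective.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), apply Hochschild--Serre to $\G_1\cap\G'\sub\G_1$ for each $\G_1$ of finite index. For (2), choose $\G''\sub\G'$ normal and of finite index in $\G$. Then $\mu(\G,K)\leq\mu(\G',K)\leq\mu(\G'',K)$ by definition, and $\mu(\G'',K)\leq\mu(\G,K)$ by (1).

The injective case of (3) follows from \eqref{section}. In general, applying this case to the graph $K'\to K'\times K$ gives $\mu(\G,K')=\mu(\G,K'\times K)$. Now $I(K'\times K)$ is the direct limit of the modules $I(K'/V)\otimes I(K)$, with $V\sub K'$ open and normal. By Shapiro's lemma, $H_i(\G_1,I(K'/V)\otimes I(K))$ is a direct sum of groups $H_i(\G_2,I(K))$ with $\G_2\sub\G_1$ of finite index. These vanish for $i<\mu(\G,K)$.
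\end{proof}

\subsection{Arithmetic groups}\label{arith}
Let $H$ be a linear algebraic group over $\Q$. Choose an arithmetic subgroup $\G\sub H(\Q)$ and a compact subgroup $K\sub H(\Qp)$ containing it, and put
\[
\mu(H)=\mu(\G,K).
\]
By Lemma \ref{formal} this is independent of the choices, and $K$ may be replaced by any profinite group containing it. Surjections of algebraic groups carry arithmetic subgroups onto arithmetic subgroups \cite[Theorem 4.1]{PR}. An isogeny is injective on sufficiently small $K$, so \emph{$\mu(H)$ is invariant under isogeny}.

Let $T/\Q$ be a group of multiplicative type. A sufficiently small arithmetic subgroup $\Theta\sub T(\Q)$ lies in a pro-$p$ subgroup of $T(\Qp)$. By Dirichlet's unit theorem, it is free abelian of rank $\rank_\R T^\circ-\rank_\Q T^\circ$, which we call the \emph{unit rank} of $T$. The \emph{Leopoldt conjecture} for $T$ says that $\Theta\otimes\Zp\to T(\Qp)$ is injective. This does not depend on $\Theta$.

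\begin{lemm}\label{extension}
Let $U\sub H$ be either a normal vector subgroup of dimension $n$, or a central subgroup of multiplicative type and unit rank $n$ which satisfies the Leopoldt conjecture. Then $\mu(H)\geq n+\mu(H/U)$.
\end{lemm}

\begin{proof}
Let $\G\sub H(\Q)$ be any sufficiently small arithmetic subgroup, with closure $K$ in $H(\Qp)$. In both cases $\Theta=\G\cap U(\Q)$ is isomorphic to $\Z^n$, its closure $\ol\Theta$ is $\Theta\otimes\Zp$, and $\G$ acts trivially on $\wedge^n\Theta$. For $b>0$ we have
\[
H^b(\Theta,I(\ol\Theta))=\varinjlim_k H^b(p^k\Theta,\Fp)=0,
\]
since the restriction maps are zero. So $H^b(\Theta,I(K))=0$ for $b>0$, by \eqref{section}. By Poincar\'e duality for $\Theta$, the homology $H_*(\Theta,I(K))$ is therefore concentrated in degree $n$, where it is $\wedge^n\Theta\otimes I(K)^\Theta\cong I(K/\ol\Theta)$. Hochschild--Serre gives
\[
H_i(\G,I(K))\cong H_{i-n}(\G/\Theta,I(K/\ol\Theta)).
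\]
The group $\G/\Theta$ is arithmetic in $H/U$, and its map to $(H/U)(\Qp)$ factors through $K/\ol\Theta$. By Lemma \ref{formal}(3), the right side vanishes for $i-n<\mu(H/U)$.
\end{proof}

\section{Completed cohomology of locally symmetric spaces}\label{top}

In this section we assume that $G^{ad}$ admits a connected Shimura datum $(G^{ad},X^+)$, of any type, and that $Z$ satisfies the Leopoldt conjecture. Put $d=\dim_\C X^+$. Then $l_0$ is the unit rank of $Z$, and $X\cong X^+\times\R^{l_0}$. Thus $q_0=d$ and $\dim X=2d+l_0$.

\subsection{Boundary components}\label{boundary}
Let $F$ be a rational boundary component of $X^+$; we allow $F=X^+$. Its normalizer is a parabolic $\Q$-subgroup $Q_F\sub G^{ad}$. Let $N_F$ be the unipotent radical of $Q_F$, and $U_F$ the center of $N_F$. Let $H_F\sub Q_F/N_F$ be the product of the almost $\Q$-simple factors which act nontrivially on $F$, and let $R_F\sub Q_F$ be its preimage. The quotient $L_F=Q_F/R_F$ is reductive. Put
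\[
v_F=\tfrac12\dim(N_F/U_F),\qquad r_F=\rank_\Q L_F,
\]
where the rank includes the split center. We need three classical facts, for which see \cite[\S\S1, 3]{BB} and \cite[III.3--4]{AMRT}.

\begin{enumerate}
\item[(B1)] $U_F$ and $N_F/U_F$ are vector groups, and $d=\dim_\C F+v_F+\dim U_F$.
\item[(B2)] The symmetric space of $H_F$ is $F$. If $H_F$ is lifted to a Levi $\Q$-subgroup of $Q_F$, there is an $H_F(\R)^+$-equivariant holomorphic embedding $F\to X^+$.
\item[(B3)] Each parabolic $\Q$-subgroup $P\sub G^{ad}$ satisfies $R_F\sub P\sub Q_F$ for exactly one $F=F(P)$, and $F(P)=X^+$ only if $P=G^{ad}$. If $P\sub P'$, then either $F(P')=F(P)$ or $\dim F(P')>\dim F(P)$.
\end{enumerate}

The formula in (B1) counts the coordinates in the realization of $X^+$ as a Siegel domain over $F$. For (B2), recall that in the Harish-Chandra realization, $F$ is a translate of the intersection of $X^+$ with a complex linear subspace. The translation is equivariant for the Hermitian part of the Levi subgroup which is stable under the Cartan involution at the origin. Any other Levi subgroup is conjugate to this one under $N_F(\R)$, which acts holomorphically. For (B3), one reduces to $\Q$-simple groups. There a proper $P$ is the normalizer of a flag of rational boundary components, and $F(P)$ is the smallest member of the flag.

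Now define
\begin{equation}\label{defj}
j=d+1-\min_{F\neq X^+}(v_F+r_F),
\end{equation}
and put $j=0$ if there is no such $F$. For $F\neq X^+$ the center of $L_F$ contains a nontrivial split torus, so $r_F\geq1$. Hence $j\leq d$. The rest of this section proves the following.

\begin{theo}\label{conditional}
Suppose that $\mu(H_F)\geq\dim_\C F$ for every rational boundary component $F$, including $X^+$. Then all the conclusions of Theorem \ref{main} hold for $G$.
\end{theo}

\subsection{Vanishing modulo $p$}
Let $\wt R_F$ be the preimage of $R_F$ in $G$. Apply Lemma \ref{extension} in turn to $Z$, $U_F$ and $N_F/U_F$. With the hypothesis of Theorem \ref{conditional} and (B1), this gives
\begin{equation}\label{key}
\mu(\wt R_F)\ \geq\ l_0+\dim U_F+2v_F+\mu(H_F)\ \geq\ l_0+d+v_F .
\end{equation}

Let $\ol X=X\sqcup\partial X$ be the Borel--Serre bordification \cite{BS}. A torsion-free arithmetic subgroup of $G(\Q)^+$ acts freely on $\ol X$, and the quotient is a compact oriented manifold with boundary.

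\begin{prop}\label{modp}
Let $\G\sub G(\Q)^+$ be a torsion-free arithmetic subgroup, contained in a compact subgroup $K\sub G(\Qp)$. Then
\[
H^i_c(\G\backslash X,I(K))=0\ \text{ for } i>d,\qquad
H^i(\G\backslash\partial X,I(K))=0\ \text{ for } i\geq j.
\]
\end{prop}

\begin{proof}
By Poincar\'e duality the first group is $H_{2d+l_0-i}(\G,I(K))$. It vanishes for $i>d$ by \eqref{key} with $F=X^+$, since then $\wt R_F=G$.

Similarly, the second group is $H_m(\G\backslash\partial X,I(K))$ with $m=2d+l_0-1-i$. The closed faces of codimension one cover $\partial X$, their nonempty intersections are contractible, and the nerve of this cover is the Tits building of $G^{ad}$ \cite[\S8.4]{BS}. So our group is the hyperhomology $H_m(\G,T_\bullet\otimes I(K))$, where $T_\bullet$ is the $\Fp$-chain complex of the building. A basis of $T_\bullet$ is given by the proper parabolic $\Q$-subgroups $P$. The degree of $P$ is one less than the dimension of the split center of its Levi quotient, and its boundary is a signed sum of larger parabolics.

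By (B3), the $P$ with $\dim F(P)\geq s$ span a $\G$-stable subcomplex, for each $s$. The associated graded complex of this finite filtration is $\bigoplus_{F\neq X^+}T^F_\bullet$, where $T^F_\bullet$ is spanned by the $P$ with $R_F\sub P\sub Q_F$. These $P$ correspond to all parabolic $\Q$-subgroups of $L_F$, including $L_F$ itself. Thus $T^F_\bullet$ is a shift of the augmented chain complex of the building of $L_F$, with top degree $r_F-1$. By the Solomon--Tits theorem (see \cite[\S8.5]{BS}), its homology is a single module $\mathrm{St}_F$ in that degree. By Shapiro's lemma it now suffices to show that
\[
H_{m-r_F+1}(\G_F,\mathrm{St}_F\otimes I(K))=0,
\]
where $\G_F$ is the stabilizer of $F$ in $\G$.

The normal subgroup $\G\cap\wt R_F(\Q)$ of $\G_F$ acts trivially on $T^F_\bullet$, because $R_F$ lies in each $P$ that occurs. As a module for this subgroup, $\mathrm{St}_F\otimes I(K)$ is therefore a direct sum of copies of $I(K)$. By \eqref{key} and Hochschild--Serre, $H_a(\G_F,\mathrm{St}_F\otimes I(K))=0$ for $a<l_0+d+v_F$. Finally, $i\geq j$ gives $i\geq d+1-v_F-r_F$, which says that $m-r_F+1<l_0+d+v_F$.
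\end{proof}

\subsection{Integral coefficients and codimensions}
We use the following standard facts about the Iwasawa algebra $\Lambda$ of a uniform pro-$p$ group \cite{Ve}. It is a Noetherian local domain. For finitely generated modules, $\codim\Ext^a_\Lambda(M,\Lambda)\geq a$, and the codimension of an extension is the smaller of the codimensions of its two terms.

\begin{proof}[Proof of Theorem \ref{conditional}]
Fix $K^p$, and choose a uniform $K_p$ so small that $K^pK_p$ is neat. Put $\Lambda=\Zp\llbracket K_p\rrbracket$. The space $Y=X_{K^pK_p}$ is a finite disjoint union of quotients $\G\backslash X$, with $\G=G(\Q)^+\cap gK^pK_pg^{-1}$ for various $g\in G(\A_f)$. Over such a component, the tower obtained by shrinking $K_p$ has monodromy $\gamma\mapsto g_p^{-1}\gamma g_p$.

Triangulate the Borel--Serre compactification $(\ol Y,\partial Y)$, and take the inverse limit of the simplicial $\Zp$-chains in the tower. We get an exact sequence
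\[
0\to C^\partial\to C\to C^{BM}\to0
\]
of bounded complexes of finite free $\Lambda$-modules, with homology $\tH^\partial_i$, $\tH_i$ and $\tH_i^{BM}$. The direct limit of the cohomology of the tower with $\Z/p^n$-coefficients is the Pontryagin dual $H_i(C/p^n)^\vee$, and similarly for the boundary and for compact supports. For $n=1$, these direct limits are cohomology groups with coefficients in $I(K_p)$. So Proposition \ref{modp} says that
\[
H_i(C^{BM}/p)=0\ \text{ for } i>d,\qquad H_i(C^\partial/p)=0\ \text{ for } i\geq j.
\]
Since $j\leq d$, we also have $H_i(C/p)=0$ for $i>d$.

\medskip
\emph{Parts (1) and (2), and the comparison maps.}
By induction on $n$, the same three vanishing statements hold modulo $p^n$. This gives (1). Each of the three complexes $C'$ has exact sequences
\[
0\to H_i(C')/p\to H_i(C'/p)\to H_{i-1}(C')[p]\to0 .
\]
With Nakayama's lemma these give (2), and also $\tH_i^\partial=0$ for $i\geq j$. The claims about $\tH_i\to\tH_i^{BM}$ follow from the long exact sequence. In the same way, $H_i(C^{BM}/p^n)^\vee\to H_i(C/p^n)^\vee$ is bijective for $i>j$ and surjective for $i=j$. The kernels are Artinian $\Lambda$-modules, so they satisfy the Mittag-Leffler condition. Passing to the limit over $n$ gives the claims about $\tH^i_c\to\tH^i$.

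\medskip
\emph{Part (3).}
Poincar\'e duality gives a spectral sequence
\[
\Ext^a_\Lambda(\tH_b,\Lambda)\Longrightarrow\tH^{BM}_{2d+l_0-a-b},
\]
and another with the two homology theories exchanged \cite[\S1.3]{CE2}. A nonzero term has $b\leq d$, by (2). If it contributes to degree $i$, then $a\geq d+l_0-i$. Hence
\begin{equation}\label{codim}
\codim\tH_i\geq d+l_0-i\quad\text{and}\quad\codim\tH_i^{BM}\geq d+l_0-i\qquad(i\leq d).
\end{equation}

\medskip
\emph{Part (4).}
It is enough to find some $i$ with $\codim\tH_i\leq l_0$. Indeed, (2) and \eqref{codim} then force $i=d$ and $\codim\tH_d=l_0$. Since $\tH_d$ embeds in $\tH_d^{BM}$, the latter then has codimension $l_0$ too.

Let $\G=G(\Q)^+\cap K^pK_p$, so that $M_i=H_i(\G,\Lambda)$ is a direct summand of $\tH_i$. Let $z_1,\dots,z_{l_0}$ be a basis of $\Theta=\G\cap Z(\Q)$. By the Leopoldt conjecture, it is also a $\Zp$-basis of the closure $\ol\Theta\sub K_p$. As $\Lambda$ is topologically free over $\Zp\llbracket\ol\Theta\rrbracket$, the elements $z_k-1$ form a central regular sequence in $\Lambda$, with quotient $\Lambda'=\Zp\llbracket K_p/\ol\Theta\rrbracket$. The Koszul complex shows that $H_*(\Theta,\Lambda)$ is $\Lambda'$ in degree $0$, and that $\Ext^*_\Lambda(\Lambda',\Lambda)$ is $\Lambda'$ in degree $l_0$. Therefore
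\[
M_i=H_i(\G/\Theta,\Lambda'),\qquad
\Ext^{l_0}_\Lambda(M_i,\Lambda)\cong\Hom_{\Lambda'}(M_i,\Lambda')\cong\Hom_{\Lambda''}(M_i,\Lambda''),
\]
where $\Lambda''$ is the Iwasawa algebra of an open uniform subgroup of $K_p/\ol\Theta$, of index $e$ say.

The group $\G/\Theta$ is a neat arithmetic subgroup of $G^{ad}$. It has a finite classifying complex, and its Euler characteristic $\chi$ is nonzero by Harder's Gauss--Bonnet formula \cite{Ha}, because $X^+$ is Hermitian. Thus
\[
\sum_i(-1)^i\rank_{\Lambda''}M_i=e\chi\neq0 .
\]
Some $M_i$ has positive rank, and so admits a nonzero map to $\Lambda''$. For this $i$ we have $\Ext^{l_0}_\Lambda(\tH_i,\Lambda)\neq0$, as required.
\end{proof}

\section{Shimura varieties of pre-abelian type}\label{shimura}

We now deduce the main theorem from Theorem \ref{vanishing}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
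By Theorem \ref{conditional}, we must show that $\mu(H_F)\geq\dim_\C F$ for each $F$. The pre-abelian hypothesis gives a semisimple $\Q$-subgroup $G'\sub\Sp_{2g}$, an isogeny $G'\to G^{ad}$, and a $G'(\R)^+$-equivariant holomorphic embedding of $X^+$ in the Siegel space $\mathfrak H_g$. Lift $H_F$ to $G^{ad}$ as in (B2), and let $H$ be the identity component of its preimage in $G'$. Then $\mu(H_F)=\mu(H)$, and (B2) gives an $H(\R)^+$-equivariant holomorphic embedding $F\to X^+\to\mathfrak H_g$.

Let $\G_0$ be the group of elements of $H(\R)^+\cap\Sp_{2g}(\Z)$ which are trivial modulo $3$. It is a torsion-free arithmetic subgroup of $H$. Let $\G\sub\G_0$ be any subgroup of finite index. The quotient $S=\G\backslash F$ is a smooth quasi-projective variety \cite{BB}, and the induced holomorphic map $S\to\cA_g$ is algebraic by Borel's theorem \cite[Theorem 3.10]{Bo}. This map is locally injective, hence quasi-finite. The monodromy on the Tate module is the inclusion of $\G$ in $K=\GL_{2g}(\Zp)$. By Poincar\'e duality and Theorem \ref{vanishing},
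\[
H_i(\G,I(K))=H_c^{2\dim S-i}(S,I(K))=\varinjlim_nH_c^{2\dim S-i}(S_n,\Fp)=0
\]
for $i<\dim S=\dim_\C F$. Hence $\mu(H)\geq\dim_\C F$.
\end{proof}

\section{Abelian varieties over valued fields}\label{padic}

In this section, a \emph{valued field} is an extension of $\Cp$ with a real absolute value extending that of $\Cp$. Analytic spaces are taken in the sense of Berkovich. We write $\D_r$ for the closed disc $|z|\leq r$, with $r\in|\Cp^\times|$. A \emph{bounded derivation} of a valued field $L$ is a $\Cp$-linear derivation $D:L\to L$ such that $|Dx|\leq c|x|$ for some constant $c$ and all $x$.

\subsection{Torsion points of vector extensions}
Let $A$ be an abelian variety over a field of characteristic $0$, with dual $B$. A point $t$ of $A$ corresponds to a line bundle $\cL_t$ on $B$. We recall the universal vector extension
\[
0\to H^0(B,\Omega^1)\to A^\natural\to A\to0
\]
from \cite[Chapter I]{MM}. The group $A^\natural$ classifies pairs $(t,\nabla)$ with $\nabla$ an integrable connection on $\cL_t$, and a form $\omega$ acts by $\nabla\mapsto\nabla+\omega$. Every extension of $A$ by $\Ga$ is the pushout of $A^\natural$ along a unique linear form on $H^0(B,\Omega^1)$, that is, along an invariant vector field on $B$.

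The following lemma takes the place of the Hodge--Tate sequence; see \cite{Co} for the link between that sequence and $A^\natural$. Its last step is the usual derivative estimate of non-archimedean function theory, and is closely related to the absence of entire curves in abelian varieties \cite{Ch}.

\begin{lemm}\label{unbounded}
Let $A$ be an abelian variety over a complete valued field $L$, and let $E$ be an extension of $A$ by $\Ga$. If $E[p^\infty]$ lies in a compact subset of $E^\an$, then the extension splits.
\end{lemm}

\begin{proof}
We may assume that $L$ is algebraically closed. Suppose that $E$ does not split. Then $E=A^\natural/\ker v$ for an invariant vector field $v\neq0$ on $B$. For small $r$, let $h:\D_r\to B^\an$ be the integral curve $h(z)=\exp(zv)$. We will shrink $r$ once, and then show that $h$ is divisible by every power of $p$.

Let $\cL$ be the pullback of the Poincar\'e bundle to $E\times B$. Changing a connection by a form in $\ker v$ does not change its covariant derivative along $v$. So the covariant derivative of the universal connection descends to an $\cO_E$-linear differential operator $\nabla_v$ on $\cL$. Since $h$ is an integral curve of $v$, this pulls back to a connection in the $z$-direction on the line bundle $(1\times h)^*\cL$ over $E^\an\times\D_r$.

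Each $e\in E^\an$ has an affinoid neighborhood $W$ such that this line bundle is trivial on $W\times\D_{r'}$ for small $r'$, because these compact sets shrink to the point $(e,0)$. There the connection is $\partial_z+a$ for an analytic function $a$. The norm of $\int_0^za\,dz$ on $W\times\D_{r'}$ tends to $0$ with $r'$. So for small $r'$, the series $\exp(-\int_0^za\,dz)$ converges to a nowhere vanishing horizontal section. Finitely many $W$ cover $E[p^\infty]$. After shrinking $r$, we conclude that \emph{for every $e\in E[p^\infty]$, the bundle $h^*\cL_e$ has a nowhere vanishing horizontal section on $\D_r$.}

Let $m=p^n$ and $t\in A[m]$. Fix an isomorphism $\cL_t^{\otimes m}\cong\cO_B$, and give $\cL_t$ the unique connection which induces the trivial connection on $\cO_B$. This defines an $m$-torsion point of $A^\natural$, and hence of $E$. So $h^*\cL_t$ has a nowhere vanishing horizontal section $s$. The function $s^m$ has derivative zero, and after scaling $s$ we have $s^m=1$. Thus $h$ lifts to the $\mu_m$-torsor over $B$ defined by $\cL_t$. By Kummer theory, the fiber product of these torsors, for $t$ in a basis of $A[m]$, is the covering $[m]:B\to B$. Therefore
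\[
h=[m]\circ h_m\qquad\text{for some } h_m:\D_r\to B^\an .
\]
Choose an invariant form $\omega$ on $B$ with $\omega(v)=1$. Then $dz=h^*\omega=m\,h_m^*\omega$, so $h_m^*\omega=dz/m$.

On the other hand, $h_m^*\omega$ is bounded independently of $m$. To see this, embed $B$ in a projective space. On each standard affine chart, write $\omega=\sum_kf_k\,dx_k$, where the $f_k$ are polynomials in the affine coordinates $x_k$. Let $c$ bound the absolute values of all their coefficients. Let $|\cdot|_r$ be the Gauss absolute value on the meromorphic functions on $\D_r$. It satisfies $|df/dz|_r\leq|f|_r/r$: this is clear for power series, and follows for quotients from the Leibniz rule. For each $m$ there is a chart in which $|h_m^*x_k|_r\leq1$ for all $k$. Computing in this chart gives $|m|^{-1}=|h_m^*\omega/dz|_r\leq c/r$, which is false for large $n$.
\end{proof}

\subsection{Bounded derivations}
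From now on we regard $\cA_g$ as a scheme over $\Cp$.

\begin{prop}\label{noderivation}
Let $L$ be a complete valued field. Let $a\in\cA_g(L)$ be a point whose abelian variety $A$ has all its $p$-power torsion defined over $L$. Then every bounded derivation $D$ of $L$ vanishes on the residue field $\kappa(a)\sub L$ of the underlying point of $\cA_g$.
\end{prop}

\begin{proof}
Let $L[\epsilon]$ be the dual numbers. Let $A_\delta$ be the base change of $A$ along the ring homomorphism $\delta:L\to L[\epsilon]$, $x\mapsto x+\epsilon Dx$. Let $J$ be the Weil restriction of $A_\delta$ along the usual inclusion $L\sub L[\epsilon]$. Since $A$ is smooth, reduction modulo $\epsilon$ gives an extension of commutative algebraic groups
\[
0\to\Lie A\to J\to A\to0 .
\]
Base change along $\delta$ gives a homomorphism $\sigma:A(L)\to A_\delta(L[\epsilon])=J(L)$, which is a section on $L$-points.

The image of $\sigma$ lies in a compact subset of $J^\an$. Indeed, embed $A$ in $\mathbb P^N$. Over each standard affine chart, $J$ is a closed subscheme of $\A^{2N}$, and $\sigma(x)=(x,Dx)$ in these coordinates. Every point of $A(L)$ has $|x_k|\leq1$ for all $k$ in one of the charts, and then $|Dx_k|\leq c$.

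Let $E$ be the pushout of $J$ along a linear form $\Lie A\to\Ga$. As $\Ga$ is torsion-free, $E[p^\infty]$ injects into $A[p^\infty]\sub A(L)$. So $E[p^\infty]$ is the image of $\sigma(A[p^\infty])$, and $E$ splits by Lemma \ref{unbounded}. Letting the linear form run over a basis, we see that $J$ splits.

By adjunction, a splitting $A\to J$ is a homomorphism $A\otimes_LL[\epsilon]\to A_\delta$ which lifts the identity of $A$. It is an isomorphism, and it respects the polarizations and level structures, since these are determined by their reductions modulo $\epsilon$. So $\delta$ and the usual inclusion send $a$ to the same point of $\cA_g(L[\epsilon])$. This means that $D$ vanishes on $\kappa(a)$.
\end{proof}

The next lemma uses three general facts about a valued field $k$. We write $\widehat k$ for its completion, $\cO_k$ for its valuation ring, and $\ol k$ for an algebraic closure with an extension of the absolute value.
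\begin{enumerate}
\item[(V1)] $\Omega_{\cO_{\ol k}/\cO_{\Cp}}$ is torsion-free \cite[Theorem 6.5.20]{GR}.
\item[(V2)] If $\Omega_{\cO_{\ol k}/\cO_k}=0$, then Frobenius is surjective on $\cO_{\widehat k}/p$; that is, $\widehat k$ is a perfectoid field \cite[Proposition 6.6.6, Theorem 6.6.12]{GR}.
\item[(V3)] A perfectoid field has the same absolute Galois group as a field of characteristic $p$ \cite[Theorem 3.7]{Sch1}.
\end{enumerate}

\begin{lemm}\label{field}
Let $k$ be a valued field of finite transcendence degree over $\Cp$. If $L=\widehat k$ has no nonzero bounded derivation, then the Galois cohomology $H^b(L,\Fp)$ vanishes for $b\geq2$.
\end{lemm}

\begin{proof}
Let $V=\Omega_{k/\Cp}$, a finite-dimensional $k$-vector space. Let $V^+$ be the $\cO_k$-submodule generated by the $dx$ with $x\in\cO_k$; it spans $V$. Define a seminorm on $V$ by
\[
\|\omega\|=\inf\{\,|c| : c\in k^\times,\ \omega\in cV^+\}.
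\]
We have $\|dx\|\leq|x|$, because $dx=c\,d(x/c)$ for $c\in\Cp^\times$ and $|\Cp^\times|$ is dense in $\R_{>0}$. The separated completion $\widehat V$ is a finite-dimensional normed $L$-vector space, spanned by the $dx$ with $x\in k$. Any linear form $\lambda$ on $\widehat V$ is bounded, so $x\mapsto\lambda(dx)$ extends to a bounded derivation of $L$. This derivation is zero, and hence $\lambda=0$. Thus the seminorm vanishes identically, which means that $V^+=V$.

Now consider the maps
\[
\cO_{\ol k}\otimes_{\cO_k}\Omega_{\cO_k/\cO_{\Cp}}\longrightarrow\Omega_{\cO_{\ol k}/\cO_{\Cp}}\longrightarrow\Omega_{\ol k/\Cp}=\ol k\otimes_kV .
\]
The composite is surjective since $V^+=V$, and the second map is injective by (V1). So the first map is surjective. Its cokernel is $\Omega_{\cO_{\ol k}/\cO_k}$. The lemma now follows from (V2), (V3) and the Artin--Schreier sequence.
\end{proof}

\subsection{Proof of the vanishing theorem}
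Let $S$ be a quasi-projective variety over $\Cp$, and $\cF$ an \'etale sheaf of $\Fp$-vector spaces on it. Let $\nu$ be the projection from the \'etale site of $S^\an$ to the topological space $|S^\an|$. We recall three facts from \cite{Ber}. None of them requires the coefficients to be prime to the residue characteristic.
\begin{enumerate}
\item[(E1)] $H^i_c(S,\cF)\cong H^i_c(S^\an,\cF)$ (Theorem 7.1.1).
\item[(E2)] There is a spectral sequence $H^a_c(|S^\an|,R^b\nu_*\cF)\Rightarrow H_c^{a+b}(S^\an,\cF)$ (\S5.2). The stalk of $R^b\nu_*\cF$ at $x$ is the Galois cohomology $H^b(\cH(x),\cF_x)$ of the completed residue field (Proposition 4.2.4).
\item[(E3)] $|S^\an|$ is locally compact and paracompact, of dimension at most $\dim S$ (Proposition 1.2.18). Hence $H^a_c(|S^\an|,-)$ commutes with direct limits, and vanishes for $a>\dim S$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{vanishing}]
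Choose an isomorphism $\C\cong\Cp$. By Artin's comparison theorem, we may regard $S$ as a variety over $\Cp$ and use \'etale cohomology. Put $d=\dim S$ and $K=\GL_{2g}(\Zp)$. Let $\cF_n$ be the pushforward of $\Fp$ from $S_n$ to $S$. Then $\varinjlim\cF_n$ is the sheaf attached to $I(K)$, and we must show that $H^i_c(S,I(K))=\varinjlim H^i_c(S,\cF_n)$ vanishes for $i>d$.

Let $x\in S^\an$, with images $s\in S$ and $a\in\cA_g$. Inside an algebraic closure of $\cH(x)$, form the fields
\[
k=\kappa(s)(A[p^\infty])\ \sub\ k'=\cH(x)(A[p^\infty]).
\]
They have the same completion $L$. Since $S\to\cA_g$ is quasi-finite, $k$ is algebraic over $\kappa(a)$. A bounded derivation of $L$ vanishes on $\kappa(a)$ by Proposition \ref{noderivation}, hence on $k$, and hence on $L$ by continuity. The field $k'$ is henselian, so it has the same absolute Galois group as $L$. Lemma \ref{field} therefore gives $H^b(k',\Fp)=0$ for $b\geq2$.

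The absolute Galois group of $\cH(x)$ acts on $I(K)$ through the closed subgroup $\mathrm{Gal}(k'/\cH(x))$ of $K$. By \eqref{section} and Shapiro's lemma, $H^b(\cH(x),I(K))$ is a direct sum of copies of $H^b(k',\Fp)$. By (E2), this group is the stalk at $x$ of $\varinjlim R^b\nu_*\cF_n$. So that sheaf is zero for $b\geq2$. Take the direct limit of the spectral sequences in (E2), and use (E1) and (E3). We obtain
\begin{equation}\label{weak}
H^i_c(S,I(K))=0\qquad\text{for } i>d+1 .
\end{equation}

It remains to treat $i=d+1$. The abelian scheme $A\times A$ over $S\times S$ defines a map $S\times S\to\cA_g\times\cA_g\to\cA_{2g}$. It is quasi-finite, because $\mathfrak H_g\times\mathfrak H_g\to\mathfrak H_{2g}$ is injective. Its monodromy lies in $K\times K\sub\GL_{4g}(\Zp)$. Applying \eqref{weak} to $S\times S$ and using \eqref{section}, we get
\[
H_c^{2d+2}(S\times S,I(K\times K))=0 .
\]
By the K\"unneth formula, this group contains $H_c^{d+1}(S,I(K))\otimes_{\Fp}H_c^{d+1}(S,I(K))$. Hence $H_c^{d+1}(S,I(K))=0$.
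\end{proof}

\end{document}
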